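\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Horseshoes, Lyapunov exponents and optimal regularity]{Horseshoes and Lyapunov exponents for Banach cocycles: the optimal modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zou and Cao approximated the entropy of a hyperbolic measure, together with the Lyapunov exponents of an injective quasi-compact H\"older cocycle, by horseshoes carrying a dominated splitting. We remove injectivity and determine exactly which moduli of continuity can replace the H\"older modulus. The answer is a condition of Bruno type. For instance, $t^{1/(\log^*(1/t))^p}$, where $\log^*$ is the iterated logarithm, is admissible if and only if $p\le1$. For every inadmissible modulus, even periodic approximation fails for some $SL(2,\R)$ cocycle over Smale's horseshoe. Under a monotonicity assumption on the modulus, the same threshold governs the approximation of the Lyapunov exponents of a $C^{1,\omega}$ diffeomorphism.
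\end{abstract}

\maketitle

\section{Introduction}

Consider an ergodic hyperbolic measure $\mu$ of positive entropy for a $C^r$ diffeomorphism $f$, $r>1$, and a quasi-compact cocycle $\A$ of bounded operators on a Banach space whose generator has modulus of continuity $\omega$. We ask whether the entropy of $\mu$ and the Lyapunov exponents of $\A$ can be approximated on horseshoes over which $\A$ has a dominated splitting. We prove that this is possible for all such $f,\mu,\A$ if and only if
\begin{equation}\tag{B}\label{B}
\sum_k\frac{\log q_{k+1}}{q_k}<\infty\quad\Longrightarrow\quad \sum_k\frac{|\log\omega(e^{-q_k})|}{q_k}=\infty
\end{equation}
for every increasing sequence of real numbers $q_k\ge2$. H\"older moduli satisfy \eqref{B}, and so do some weaker ones. Precise statements are given in Section 2.

Horseshoe approximation of hyperbolic measures goes back to Katok \cite{Katok,KM}. Avila, Crovisier and Wilkinson \cite{ACW} added a dominated splitting for $Df$ with nearly the exponents of $\mu$. Our starting point is the theorem of Zou and Cao \cite{ZC}, who obtained the corresponding statement for injective quasi-compact H\"older cocycles on Banach spaces.

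For approximation by periodic orbits, Wang and Sun \cite{WS} treated the derivative cocycle and Kalinin \cite{Kal} treated H\"older cocycles of invertible matrices. Kalinin and Sadovskaya \cite{KS2} allowed a nonuniformly hyperbolic base. Backes and Dragi\v cevi\'c \cite{BD} allowed non-injective quasi-compact H\"older cocycles over a base with the Anosov closing property. Without quasi-compactness, periodic approximation of the exponents can fail \cite{KS1}.

Much less is known below H\"older regularity. Bochi \cite{Bochi} constructed a continuous $SL(2,\R)$ cocycle for which Kalinin's theorem fails. Backes, Lemos and Rocha \cite{BLR} recovered periodic approximation for matrix cocycles that admit continuous invariant holonomies. For $C^1$ diffeomorphisms Pesin theory breaks down in general \cite{BCS}, and horseshoes have been constructed when the invariant splitting is dominated \cite{Gelfert,WZC} or continuous \cite{CMZ}. Our results use no structural assumption of this kind. They locate the exact boundary between the theorems of Kalinin and Zou--Cao on one side and Bochi's example on the other. For a large class of moduli they also extend Katok's theorem to diffeomorphisms whose derivative is only $\omega$-continuous.

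Lyapunov norms, graph transforms and the count of separated orbit segments are used here as in \cite{Katok,Kal,BD,ZC}. The new point is the choice of the segments. When the modulus is not H\"older, tempered distortion can outweigh the exponential closeness given by shadowing. We show that \eqref{B} provides ranges of scales in which this rarely happens, and we use an entropy inequality to close up a pseudo-orbit within such a range. The counterexample uses a hierarchical subshift whose blocks carry counters. Its cocycle is perturbed along stretches where hyperbolicity is reversed, an idea that comes from the Ma\~n\'e--Bochi theorem \cite{Bochi02}.

Section 2 contains the definitions and the two main theorems. The approximation theorem is proved in Section 3 and its optimality in Section 4.

\section{Preliminaries}

\subsection{Cocycles and Lyapunov exponents}
Throughout, $f$ is a $C^1$ diffeomorphism of a closed Riemannian manifold $M$, $\mu$ is an ergodic invariant probability measure, and $X$ is a Banach space. A norm continuous map $A:M\to L(X)$ generates the cocycle $\A^n_x=A(f^{n-1}x)\cdots A(x)$. Write $\|T\|_\kappa$ for the infimum of the radii $r$ such that finitely many $r$-balls cover the image of the unit ball under $T$. The cocycle is \emph{quasi-compact} with respect to $\mu$ if
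\[
\kappa:=\lim_{n\to\infty}\frac1n\int\log\|\A_x^n\|_\kappa\,d\mu<\lambda_1:=\lim_{n\to\infty}\frac1n\int\log\|\A^n_x\|\,d\mu .
\]
A map on $M$ is \emph{$\mu$-continuous} if its restrictions to some compact sets of measure arbitrarily close to $1$ are continuous. A splitting $X=E_1(x)\oplus\dots\oplus E_i(x)\oplus F_i(x)$ is \emph{invariant} if $A(x)$ maps $E_j(x)$ isomorphically onto $E_j(fx)$ and maps $F_i(x)$ into $F_i(fx)$. Then $\A_x^n$ is defined on $E_j(x)$ for all $n\in\Z$.

We use the multiplicative ergodic theorem of Thieullen \cite{Th}, in the non-injective form of Froyland, Lloyd and Quas \cite{FLQ}; see also \cite[Sections 2.2 and 3.1]{BD}.

\begin{theorem}\label{MET}
If $\A$ is quasi-compact, there are $k_0\le\infty$ exponents $\lambda_1>\lambda_2>\dots>\kappa$ with finite multiplicities $d_j$ such that the following holds. For each integer $1\le i\le k_0$ there is a $\mu$-continuous invariant splitting $X=E_1(x)\oplus\dots\oplus E_i(x)\oplus F_i(x)$ into closed subspaces, over an invariant set of full measure, with $\dim E_j=d_j$ and
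\[
\lim_{n\to\pm\infty}\frac1n\log\|\A_x^nu\|=\lambda_j,\qquad \limsup_{n\to+\infty}\frac1n\log\|\A_x^nv\|\le\lambda_{i+1}
\]
for $0\ne u\in E_j(x)$ and $v\in F_i(x)$. Here $\lambda_{k_0+1}=\kappa$ if $k_0<\infty$.
\end{theorem}

If $\lambda_{i+1}=-\infty$, we let $\lambda_{i+1}$ stand from now on for an arbitrary real number below $\lambda_i$.

\subsection{Moduli of continuity}
A \emph{modulus} is a nondecreasing function $\omega:(0,\infty)\to(0,1]$ such that $\omega(0^+)=0$, $\omega(1)=1$ and $\omega(t)/t$ is nonincreasing. Thus $\omega$ is subadditive and $\omega(Ct)\le C\omega(t)$ for $C\ge1$. We always write
\[
\psi(t)=-\log\omega(e^{-t}),\qquad t\ge0 .
\]
This function is nondecreasing and unbounded, and $0\le\psi(t)\le t$. The map $A$ is \emph{$\omega$-continuous} if $\|A(x)-A(y)\|\le C\omega(d(x,y))$ for some $C$. A map is $C^{1,\omega}$ if its derivative is $\omega$-continuous in charts.

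\begin{definition}
A \emph{Bruno sequence} is an increasing sequence of real numbers $q_k\ge2$ with $\sum q_k^{-1}\log q_{k+1}<\infty$. The modulus $\omega$ satisfies \eqref{B} if $\sum\psi(q_k)/q_k=\infty$ for every Bruno sequence. It is \emph{regular} if $\psi(t)/t$ is nonincreasing for large $t$.
\end{definition}

A constant multiple of a Bruno sequence is again one, after finitely many terms are dropped. For regular moduli, \eqref{B} can be tested on the tower $t_0=0$, $t_{j+1}=e^{t_j}$.

\begin{lemma}\label{tower}
For a regular modulus the following are equivalent.
\begin{enumerate}
\item Condition \eqref{B} holds.
\item $\sum_{j\ge1}\psi(t_j)/t_j=\infty$.
\item $\sum\psi(q_k)/q_k=\infty$ for every increasing unbounded sequence such that $\log q_{k+1}=O(q_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (iii) implies (i). The sequence $t_2,t_2^2,t_3,t_3^2,\dots$ is a Bruno sequence, and $\psi(t_j^2)/t_j^2\le\psi(t_j)/t_j$ for large $j$. So (i) implies (ii). A sequence as in (iii) has a term in $(t_j,t_{j+2}]$ for every large $j$. Its series therefore dominates a tail of $\sum_j\psi(t_{2j})/t_{2j}$, which diverges under (ii) by monotonicity.
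\end{proof}

For example, fix $p>0$ and let $\psi$ have slope $j^{-p}$ on $[t_{j-1},t_j]$. This defines a regular modulus $\omega(t)=t^{\alpha(t)}$ with $\alpha(t)\asymp(\log^*(1/t))^{-p}$, where $\log^*s=\min\{j:s\le t_j\}$. It is not H\"older, and it satisfies \eqref{B} exactly when $p\le1$. On the other hand, moduli that behave near $0$ like $|\log t|^{-p}$, like $e^{-|\log t|^\theta}$ with $\theta<1$, or even like $t^{1/\log\log\log(1/t)}$, do not satisfy \eqref{B}.

\subsection{Main results}
The measure $\mu$ is \emph{hyperbolic} if no Lyapunov exponent of $Df$ vanishes. A \emph{horseshoe} is an infinite, transitive, totally disconnected, locally maximal hyperbolic set. We metrize the weak$^*$ topology by $d_*(\mu,\nu)=\sum_j2^{-j}|\int\phi_j\,d\mu-\int\phi_j\,d\nu|$, where $(\phi_j)$ is dense in the unit ball of $C(M)$.

\begin{theorem}\label{thmA}
Let $\omega$ satisfy \eqref{B}, and assume one of the following:
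\begin{itemize}
\item[(a)] $f$ is $C^r$ for some $r>1$;
\item[(b)] $f$ is $C^{1,\omega}$ and $\omega$ is regular.
\end{itemize}
Let $\mu$ be an ergodic hyperbolic measure with $h_\mu(f)>0$. Let $A:M\to L(X)$ be $\omega$-continuous and generate a cocycle that is quasi-compact with respect to $\mu$. Then for each integer $1\le i\le k_0$ and each $\eps>0$ there is a horseshoe $\Lambda$ such that:
\begin{enumerate}
\item $|h_{\rm top}(f|_\Lambda)-h_\mu(f)|<\eps$.
\item The Hausdorff distance between $\Lambda$ and $\supp\mu$ is less than $\eps$.
\item Every invariant probability measure $\nu$ on $\Lambda$ satisfies $d_*(\mu,\nu)<\eps$.
\item There are a continuous invariant splitting $X=E_1(y)\oplus\dots\oplus E_i(y)\oplus F_i(y)$ over $\Lambda$, with $\dim E_j=d_j$, and an integer $m$, such that for $y\in\Lambda$ and $n\ge m$,
\begin{gather*}
e^{(\lambda_j-\eps)n}\|u\|\le\|\A_y^nu\|\le e^{(\lambda_j+\eps)n}\|u\|\qquad(u\in E_j(y),\ j\le i),\\
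\|\A_y^nv\|\le e^{(\lambda_{i+1}+\eps)n}\|v\|\qquad(v\in F_i(y)).
\end{gather*}
\end{enumerate}
If $h_\mu(f)=0$ instead, the same conclusions hold with $\Lambda$ a hyperbolic periodic orbit.
\end{theorem}

The theorem of \cite{ZC} is case (a) with $\omega$ H\"older and every $A(x)$ injective. Theorem \ref{thmA} also covers the derivative cocycle: embed $M$ in $\R^N$ and let $A(x)$ be the orthogonal projection onto $T_xM$ followed by $D_xf$. Case (b) therefore extends the horseshoe theorems of \cite{Katok,ACW} to $C^{1,\omega}$ diffeomorphisms.

By (iv), the exponents of $\mu$ are approximated by those of any periodic orbit in $\Lambda$. When \eqref{B} fails, even this consequence is false.

\begin{theorem}\label{thmB}
Let $\omega$ be any modulus that does not satisfy \eqref{B}.
\begin{enumerate}
\item There are a $C^\infty$ Axiom A diffeomorphism $f$ of $S^2$, an ergodic hyperbolic measure $\mu$ of positive entropy, an $\omega$-continuous map $A:S^2\to SL(2,\R)$ and $\beta>0$ with the following property. The top exponent of $\A$ with respect to $\mu$ lies in $[\beta/2,\beta)$, while its top exponent on each periodic orbit is $0$ or $\beta$.
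\item There is a $C^{1,\omega}$ diffeomorphism of $S^2\times S^2$ with an ergodic hyperbolic measure of positive entropy whose smallest Lyapunov exponent is not a limit of smallest exponents of periodic orbits.
\end{enumerate}
\end{theorem}

So over a $C^r$ base, $r>1$, condition \eqref{B} is necessary and sufficient among all moduli. For $C^{1,\omega}$ diffeomorphisms it is necessary and sufficient among regular moduli. We do not know whether regularity can be omitted in case (b).

\subsection{Lyapunov norms}
For the rest of this section and in Section 3 we assume the hypotheses of Theorem \ref{thmA} and write $h=h_\mu(f)$. Fix $i$, and take $\eps>0$ so small that $\lambda_j-\lambda_{j+1}>8\eps$ for $j\le i$, and $4\eps<h$ if $h>0$. Let $\pi_1(x),\dots,\pi_{i+1}(x)$ be the projections of the splitting in Theorem \ref{MET}, and put $u_j=\pi_j(x)u$. As in \cite{BD,ZC}, define
\[
\|u\|_x=\sum_{j\le i}\sum_{n\in\Z}\|\A_x^nu_j\|e^{-\lambda_jn-\eps|n|}+\sum_{n\ge0}\|\A_x^nu_{i+1}\|e^{-(\lambda_{i+1}+\eps)n}.
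\]
A positive function $K$ is \emph{tempered} if $n^{-1}\log K(f^nx)\to0$ almost everywhere as $n\to\pm\infty$.

\begin{lemma}\label{norm}
For almost every $x$,
\begin{equation}\label{rates}
\begin{gathered}
e^{\lambda_j-\eps}\|u_j\|_x\le\|A(x)u_j\|_{fx}\le e^{\lambda_j+\eps}\|u_j\|_x\quad(j\le i),\\
\|A(x)u_{i+1}\|_{fx}\le e^{\lambda_{i+1}+\eps}\|u_{i+1}\|_x .
\end{gathered}
\end{equation}
There is a measurable tempered function $K$ with $\|u\|\le\|u\|_x\le K(x)\|u\|$. The map $x\mapsto\|\cdot\|_x$ is $\mu$-continuous for uniform convergence on the unit ball of $X$.
\end{lemma}

\begin{proof}
By Theorem \ref{MET} and the Banach--Steinhaus theorem, the series converge uniformly on the unit ball. Their partial sums are $\mu$-continuous in $x$, so Egorov's theorem gives the last assertion. In particular the best constant $K(x)\ge1$ is finite and measurable. A shift of the summation index gives \eqref{rates} and
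\[
\|u_{i+1}\|_x=\|u_{i+1}\|+e^{-\lambda_{i+1}-\eps}\|A(x)u_{i+1}\|_{fx}.
\]
Since $\|u_{i+1}\|\le\|u\|+\sum_{j\le i}\|u_j\|_x$, it follows that $\|u\|_x\le\|u\|+C\|A(x)u\|_{fx}$ with $C$ independent of $x$. Hence $\log K-\log K\circ f$ is bounded above, and this implies that $K$ is tempered \cite[Lemma III.8]{Mane83}.
\end{proof}

\subsection{Regular neighborhoods}\label{charts}
In case (a), put $\alpha=\min\{1,r-1\}$ and replace $\omega(t)$ by $\max\{\omega(t),t^\alpha\}$ for $t\le1$. This multiplies $\psi$ by a factor lying in $[\alpha,1]$, so \eqref{B} is preserved. Thus we may assume in both cases that $f$ is $C^{1,\omega}$.

The Oseledets--Pesin reduction \cite{KM,BP} uses only the linear cocycle $Df$. It provides $\chi>0$ and measurable linear isomorphisms $Q(x):\R^{d_u}\times\R^{d_s}\to T_xM$ such that $\|Q(x)\|\le1$, $\|Q(x)^{-1}\|$ is tempered, and
\[
Q(fx)^{-1}D_xf\,Q(x)=\Delta_x=\diag(\Delta^u_x,\Delta^s_x),\qquad\|(\Delta_x^u)^{-1}\|,\ \|\Delta^s_x\|\le e^{-\chi}.
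\]
Here $\R^{d_u}\times\R^{d_s}$ has the norm $|z|=\max\{|z^u|,|z^s|\}$. Set
\[
g(x)=\sup_{n\in\Z}\Big(\log\max\{K(f^nx),\|Q(f^nx)^{-1}\|\}-|n|\Big).
\]
On an invariant set of full measure, $g$ is finite and nonnegative, $e^g$ bounds both $K$ and $\|Q^{-1}\|$, and
\begin{equation}\label{lip}
|g\circ f-g|\le1 .
\end{equation}

Let $\Psi_x=\exp_x\circ\,Q(x)$. The map $f_x=\Psi_{fx}^{-1}\circ f\circ\Psi_x$ is defined on a ball about $0$ whose radius does not depend on $x$. On this ball,
\begin{equation}\label{chart}
d(\Psi_xz,x)\le|z|\le e^{g(x)}d(\Psi_xz,x),\qquad\|D_zf_x-\Delta_x\|\le Ce^{g(x)}\omega(|z|).
\end{equation}
In case (a), the second estimate also holds with $|z|^\alpha$ in place of $\omega(|z|)$. We put
\[
\gamma=\chi/2,\qquad\varphi(t)=\psi(\gamma t).
\]

Let $B_n(x,\rho)=\{y:d(f^kx,f^ky)\le\rho,\ 0\le k<n\}$. By the theorems of Lusin, Egorov, Birkhoff and Brin--Katok \cite{BK}, we can fix constants $l,\rho,n_0>0$ and a compact set $\Gamma\subset\supp\mu$ with $\mu(\Gamma)>0.99$, as follows. On $\Gamma$ we have $g\le l$, and $Q(x)$, $\pi_j(x)$ and $\|\cdot\|_x$ are continuous. Moreover, for $x\in\Gamma$ and $n\ge n_0$,
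\begin{equation}\label{typical}
\mu(B_n(x,\rho))\le e^{-(h-\eps)n},\qquad d_*\Big(\frac1n\sum_{k<n}\delta_{f^kx},\,\mu\Big)<\eps .
\end{equation}

\section{Proof of Theorem \ref{thmA}}

It suffices to obtain the conclusions with $4\eps$ in place of $\eps$. In (ii) we only need $\Lambda$ to lie near $\supp\mu$. Indeed, a measure close enough to $\mu$ gives positive mass to each of finitely many prescribed open balls centered in $\supp\mu$. So the other half of (ii) follows from (iii), applied with a smaller $\eps$.

\subsection{Invariant graphs}
The following lemma is a form of the roughness of exponential dichotomies; compare \cite[Section 7.6]{Henry}.

\begin{lemma}\label{graph}
Given $\lambda^+>\lambda^-$ and $0<\sigma<(\lambda^+-\lambda^-)/2$, there is $\eta>0$ with the following property. Let $X_n=H_n\oplus F_n$, $n\in\Z$, be Banach spaces with the sum norm. Let $T_n,S_n:X_n\to X_{n+1}$ be bounded operators such that $\|S_n-T_n\|\le\eta$, $T_nH_n=H_{n+1}$, $T_nF_n\subset F_{n+1}$, and
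\[
|T_nu|\ge e^{\lambda^+}|u|\ \text{ on }H_n,\qquad|T_nv|\le e^{\lambda^-}|v|\ \text{ on }F_n .
\]
Then $X_n=H_n'\oplus F_n'$, where $H'_n$ and $F'_n$ are graphs of operators $U_n:H_n\to F_n$ and $V_n:F_n\to H_n$ of norm at most $1/2$. They satisfy $S_nH_n'=H'_{n+1}$, $S_nF'_n\subset F'_{n+1}$, and
\[
|S_nu|\ge e^{\lambda^+-\sigma}|u|\ \text{ on }H'_n,\qquad|S_nv|\le e^{\lambda^-+\sigma}|v|\ \text{ on }F'_n .
\]
With $\lambda=(\lambda^++\lambda^-)/2$, the space $F_0'$ consists of the vectors whose forward orbit is $O(e^{\lambda n})$. The space $H_0'$ consists of the vectors having a backward orbit $u_{-n}=O(e^{-\lambda n})$.
\end{lemma}

\begin{proof}
Write $S_n=\left(\begin{smallmatrix}a_n&b_n\\c_n&d_n\end{smallmatrix}\right)$. Then $\|a_n^{-1}\|\le(e^{\lambda^+}-\eta)^{-1}$, $\|d_n\|\le e^{\lambda^-}+\eta$ and $\|b_n\|,\|c_n\|\le\eta$. The graphs are invariant when
\[
U_{n+1}=(c_n+d_nU_n)(a_n+b_nU_n)^{-1},\qquad V_n=(a_n-V_{n+1}c_n)^{-1}(V_{n+1}d_n-b_n).
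\]
Fix $0<\theta\le1/2$ with $1+\theta<e^{\sigma}$. For small $\eta$, each right-hand side maps the ball of radius $\theta$ into the ball of radius $\theta$, with Lipschitz constant at most $(e^{\lambda^-}+2\eta)/(e^{\lambda^+}-2\eta)<1$. The contraction principle gives the two sequences. The projections onto $H_n'$ and $F_n'$ are uniformly bounded because $\theta\le1/2$.

On $H_n'$ we have $|S_nu|\ge(e^{\lambda^+}-2\eta)(1+\theta)^{-1}|u|$. On $F_n'$ we have $|S_nv|\le(1+\theta)(e^{\lambda^-}+2\eta)|v|$. For small $\eta$ these are the stated rates. The two characterizations follow by projecting an orbit onto $H_n'$ and $F_n'$.
\end{proof}

Note that $U_0$ and $V_0$ are limits, at a uniform exponential rate, of the iterates of these two maps started at $0$. Each iterate involves only finitely many $S_n$.

\subsection{Choice of scales}
The next lemma produces a sequence that violates \eqref{B} whenever large values of $g$ are frequent in every one of certain ranges of scales.

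\begin{lemma}\label{scales}
Let $R_j\ge2^j$ be given. Let $\mathcal B_j$ be the set of $x\in\Gamma$ such that
\[
g(f^kx)>\tfrac12\varphi(\max\{2^j,|k|\})\quad\text{for some }|k|\le R_j .
\]
Suppose that $\mu(\mathcal B_j)\ge\eta>0$ for all large $j$. Then there are integers $j_1<j_2<\cdots$ with
\[
2^{j_{k+1}}\le R_{j_k+1}\qquad\text{and}\qquad\sum_k2^{-j_k}\varphi(2^{j_k})<\infty .
\]
\end{lemma}

\begin{proof}
Put $a_s=\mu\{2^{s-1}\le g<2^s\}$, so that $\sum_sa_s\le1$. For integers $s,r\ge1$ with $2^{s-1}>l$, let $\mathcal C(s,r)$ be the set of $x\in\Gamma$ with $g(f^kx)\ge2^s$ for some $|k|\le r$. By \eqref{lip}, such a point visits $\{2^{s-1}\le g<2^s\}$ at least $2^{s-1}$ times during $[-r,r]$. Hence
\[
\mu(\mathcal C(s,r))\le(2r+1)2^{1-s}a_s\le6r2^{-s}a_s .
\]
We consider only large $n$. Define the integer $s(n)$ by $2^{s(n)}\le\frac12\varphi(2^n)<2^{s(n)+1}$, and put
\[
b_n=2^{s(n)-n},\qquad w_n=12a_{s(n)}/b_n,\qquad\mathcal C_n=\mathcal C(s(n),2^{n+1}).
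\]
Then $\mu(\mathcal C_n)\le w_n$ and $2^{-n}\varphi(2^n)<4b_n$.

Let $j'=\lfloor\log_2R_j\rfloor$. Sorting $\max\{2^j,|k|\}$ into dyadic intervals shows that $\mathcal B_j\subset\bigcup_{n=j}^{j'}\mathcal C_n$. Let $\mathcal N=\{n:s(n+1)>s(n)\}$. For $n\notin\mathcal N$ we have $\mathcal C_n\subset\mathcal C_{n+1}$. So for every large $j$,
\begin{equation}\label{alt}
w_{j'}\ge\eta/2\qquad\text{or}\qquad\sum_{n\in\mathcal N\cap[j,j']}w_n\ge\eta/2 .
\end{equation}

Let $J_1=\{n:w_n\ge\eta/2\}$. For fixed $s$, the numbers $b_n$ with $n\in J_1$ and $s(n)=s$ are distinct powers of $2$, each at most $24a_s/\eta$. Hence $\sum_{n\in J_1}b_n\le48/\eta$.

Next lay half-open intervals of lengths $w_n$, $n\in\mathcal N$, end to end on the real line in their natural order. For $\theta\in[0,\eta/2)$, let $J_2(\theta)$ be the set of $n\in\mathcal N$ whose interval meets $\theta+\frac\eta2\Z$. If $\theta$ is uniformly distributed, then $n\in J_2(\theta)$ with probability at most $2w_n/\eta$. Since $s(\cdot)$ is injective on $\mathcal N$, the mean of $\sum_{n\in J_2(\theta)}b_n$ is at most
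\[
\frac2\eta\sum_{n\in\mathcal N}b_nw_n\le\frac{24}\eta .
\]
Fix $\theta$ for which this sum is finite. By \eqref{alt}, the set $J_1\cup J_2(\theta)$ meets $[j,j']$ for every large $j$. Its large elements, in increasing order, form the required sequence.
\end{proof}

\subsection{Cycles of orbit segments}
For countable partitions of finite entropy, write $I(\xi;\xi')=H_\mu(\xi)+H_\mu(\xi')-H_\mu(\xi\vee\xi')$ for their mutual information.

\begin{lemma}\label{partition}
There are $C_0\ge1$ and countable partitions $\zeta_L$, $L\ge1$, such that $H_\mu(\zeta_L)\le C_0L$ and
\begin{equation}\label{small}
d(x,y)\le e^{-\gamma L}\qquad\text{for }x\in\Gamma\cap f^L\Gamma,\ y\in\zeta_L(x).
\end{equation}
In case (a) they have the following additional property. For every power of two $b$, the numbers
\[
I_L=I(\zeta_L;\,f^{2bL}\zeta_L\vee f^{-2bL}\zeta_L)
\]
satisfy $\sum_j2^{-j}I_{2^j}<\infty$.
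\end{lemma}

\begin{proof}
In case (b), cut $M$ into at most $e^{C_0L}$ sets of diameter at most $e^{-\gamma L}$.

In case (a) we use Ma\~n\'e's construction \cite{Mane81}. Choose $\sigma>0$ with $e^{-\chi}+\sigma\le e^{-\gamma}$. By the H\"older form of \eqref{chart}, there is a small $c\in(0,1)$ such that $\|D_zf_x-\Delta_x\|\le\sigma$ for $|z|\le r(x):=ce^{-g(x)/\alpha}$.

Let $\tau$ be the first return time to $\Gamma$. For $x\in\Gamma$ and $0\le k\le\tau(x)$ we have $g(f^kx)\le l+\tau(x)$. Since $f$ is Lipschitz, there is $C_1$ such that $d(x,y)\le e^{-C_1\tau(x)}$ implies
\[
|\Psi_{f^kx}^{-1}(f^ky)|\le r(f^kx)\qquad(0\le k\le\tau(x)).
\]
Cut each set $\{x\in\Gamma:\tau(x)=n\}$ into at most $e^{C_2n}$ pieces of diameter at most $e^{-C_1n}$. Together with $M\setminus\Gamma$, these pieces form a partition $\xi$ modulo null sets. Its entropy is finite because $\tau$ is integrable. Put $\zeta_L=\bigvee_{k=-L}^{L-1}f^{-k}\xi$, so that $H_\mu(\zeta_L)\le2LH_\mu(\xi)$.

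Let $x\in\Gamma\cap f^L\Gamma$ and $y\in\zeta_L(x)$. The points $z_k=\Psi_{f^kx}^{-1}(f^ky)$ satisfy $|z_k|\le r(f^kx)\le1$ for $|k|\le L$. For $|k|<L$ we therefore have
\[
|z_k^s|\le(e^{-\chi}+\sigma)|z_{k-1}|,\qquad|z_k^u|\le e^{-\chi}(|z_{k+1}|+\sigma|z_k|).
\]
These inequalities give $|z_k|\le e^{-\gamma}\max\{|z_{k-1}|,|z_{k+1}|\}$. Hence $|z_0|\le e^{-\gamma L}$, which proves \eqref{small}.

Finally, the sequence $\bar h_n=\frac1nH_\mu(\bigvee_{0\le k<n}f^{-k}\xi)$ is nonincreasing and nonnegative. The three partitions in $I_L$ occur among $4b$ consecutive translates of $\zeta_L$ under $f^{2L}$. Subadditivity of entropy gives $8bL\,\bar h_{8bL}\le4b\cdot2L\,\bar h_{2L}-I_L$. Thus $I_L/L\le8b(\bar h_{2L}-\bar h_{8bL})$, and the sum over $L=2^j$ telescopes.
\end{proof}

\begin{proposition}\label{cycle}
For arbitrarily large $L$ there are nonempty finite sets $Z_e\subset\Gamma$ and integers $m_e\ge L$, indexed by $e\in\Z/p\Z$ for some $p\ge1$, such that:
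\begin{enumerate}
\item If $x\in Z_e$ and $0\le k\le m_e$, then $g(f^kx)\le\frac12\varphi(\max\{L,\min\{k,m_e-k\}\})$.
\item If $x\in Z_e$ and $x'\in Z_{e+1}$, then $f^{m_e}x\in\Gamma$ and $d(f^{m_e}x,x')\le e^{-\gamma L}$.
\item $Z_e$ is $(m_e,\rho)$-separated and $\#Z_e\ge e^{(h-2\eps)m_e}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a power of two $b$ with $2b\eps\ge300C_0$, and define $I_L$ as in Lemma \ref{partition}. In both cases $I_L\le C_0L$. For $L=2^j$ put
\[
N=\lceil100e^{2I_L}\rceil,\qquad R_j=2bLN .
\]
Then $\log R_j=O(2^j)$, and in case (a) also $\sum2^{-j}\log R_j<\infty$.

We claim that $\mu(\mathcal B_j)<0.01$ for infinitely many $j$. Otherwise Lemma \ref{scales} gives numbers $q_k=\gamma2^{j_k}$ with $\sum\psi(q_k)/q_k<\infty$. In case (a) a tail of $(q_k)$ is a Bruno sequence, contrary to \eqref{B}. In case (b) we have $\log q_{k+1}=O(q_k)$, contrary to Lemma \ref{tower}.

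Fix a large such $j$, and write $L=2^j$, $\zeta=\zeta_L$ and $T=f^{2bL}$. Let $\mathcal V$ be the set of atoms of $\zeta$ of measure at least $e^{-100C_0L}$. By Markov's inequality these atoms have total measure at least $0.99$. So the set
\[
G=\Big(\Gamma\cap f^L\Gamma\cap\bigcup_{P\in\mathcal V}P\Big)\setminus\mathcal B_j
\]
has measure at least $0.96$. For $P,P'\in\mathcal V$ and $1\le n\le N$ put
\[
Y(P,P',n)=G\cap P\cap T^{-n}(G\cap P').
\]
Call this set \emph{heavy} if its measure is at least $e^{-300C_0L}$. Draw an edge $P\to P'$ if $Y(P,P',n)$ is heavy for some $n$. There are at most $101e^{202C_0L}$ triples $(P,P',n)$. Removing from $G$ all the sets $Y(P,P',n)$ that are not heavy therefore leaves a set $G'$ with $\mu(G')\ge0.95$.

\smallskip
\noindent\emph{Claim. The graph on $\mathcal V$ contains a directed cycle, possibly a loop.}
\smallskip

Suppose not. Then $\mathcal V$ has a linear order that increases along edges. Consequently
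\begin{equation}\label{order}
\zeta(x)<\zeta(T^nx)\qquad\text{whenever }x\in G',\ T^nx\in G,\ 1\le n\le N .
\end{equation}
Let $E=TG'\cap G'\cap T^{-1}G'$, so that $\mu(E)\ge0.85$. For $x\in E$, let $J(x)$ be the union of the atoms lying strictly between $\zeta(T^{-1}x)$ and $\zeta(Tx)$. By \eqref{order}, $x\in J(x)$.

If $T^nx$ and $T^{n'}x$ belong to $E$ and $n+2\le n'<n+N$, then $\zeta(T^{n+1}x)\le\zeta(T^{n'-1}x)$. So $J(T^nx)$ and $J(T^{n'}x)$ are disjoint. Treating even and odd $n$ separately, we get
\[
\sum_{0\le n<N,\ T^nx\in E}\mu(J(T^nx))\le2,\qquad\text{and hence}\qquad\int_E\mu(J(x))\,d\mu\le\frac2N .
\]
Thus $\mu(J(x))\le20/N$ on a subset of $E$ of measure at least $0.75$.

Consider the set of triples $(P,P^-,P^+)\in\mathcal V^3$ such that $P^-<P<P^+$ and the atoms strictly between $P^-$ and $P^+$ have total measure at most $20/N$. Under the joint law of $\zeta(x)$ and $(\zeta(T^{-1}x),\zeta(Tx))$, this set has probability at least $1/2$. Under the product of their two laws, it has probability at most $20/N$. The mutual information $I_L$ is the relative entropy of the first law with respect to the second. Relative entropy does not increase when we pass to a set and its complement. Therefore
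\[
I_L\ge\tfrac12\log(N/20)-\log2=\tfrac12\log(N/80)>I_L .
\]
This contradiction proves the claim.

\smallskip
Take a cycle $(P_e)_{e\in\Z/p\Z}$, with heavy sets $Y_e=Y(P_e,P_{e+1},n_e)$. Put $m_e=2bLn_e\le R_j$, and let $Z_e$ be a maximal $(m_e,\rho)$-separated subset of $Y_e$. For $x\in Z_e$, both $x$ and $f^{m_e}x$ lie in $\Gamma\setminus\mathcal B_j$, which gives (i). Property (ii) follows from \eqref{small}. The balls $B_{m_e}(x,\rho)$, $x\in Z_e$, cover $Y_e$. So \eqref{typical} and the choice of $b$ give
\[
\#Z_e\ge e^{-300C_0L}e^{(h-\eps)m_e}\ge e^{(h-2\eps)m_e}.\qedhere
\]
\end{proof}

\subsection{Construction of hyperbolic horseshoes}
Take $L$ large as in Proposition \ref{cycle}. Below, $o(1)$ denotes a quantity that tends to $0$ as $L\to\infty$, uniformly in all other choices. Discard points so that $\#Z_e=\lceil e^{(h-2\eps)m_e}\rceil$; this number is $1$ if $h=0$. Put
\[
\mathcal W=Z_1\times\dots\times Z_p,\qquad m_*=\sum_em_e,\qquad\widehat\Lambda=\mathcal W^\Z\times\{0,\dots,m_*-1\}.
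\]
Let $\hat f:\widehat\Lambda\to\widehat\Lambda$ be the tower map of height $m_*$ over the shift.

A point $\hat y\in\widehat\Lambda$ determines a pseudo-orbit $(x_n)_{n\in\Z}$, obtained by concatenating the segments $x,fx,\dots,f^{m_e-1}x$ with $x\in Z_e$. Each $x_n$ is a locally constant function of $\hat y$. Call the starting times of the segments \emph{junctions}. Let $k_n$ be the distance from $n$ to the nearest junction, and put $\delta_n=e^{-\gamma(L+k_n)}$.

With $t=\max\{L,k_n\}$ we have $\omega(\delta_n)\le e^{-\varphi(t)}$ and $g(x_n)\le\varphi(t)/2$. Hence
\begin{equation}\label{key}
e^{g(x_n)}\omega(\delta_n)\le e^{-\varphi(L)/2}=o(1).
\end{equation}
This estimate takes the place of H\"older continuity, both for $Df$ and for $A$.

Set $c_*=e^{l+\gamma}/(1-e^{-\gamma/2})$, and write
\[
f_n(z)=\Psi_{x_{n+1}}^{-1}\circ f\circ\Psi_{x_n}(z)=\Delta_{x_n}z+\theta_n(z)\qquad(|z|\le c_*\delta_n).
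\]
On this ball,
\begin{equation}\label{nonlin}
\|D\theta_n\|=o(1),\qquad|\theta_n(0)|\le e^l\delta_{n+1}.
\end{equation}
Indeed, if $n+1$ is not a junction, then $f_n=f_{x_n}$ and we apply \eqref{chart} and \eqref{key}. If $n+1$ is a junction, then $f_n=(\Psi_{x_{n+1}}^{-1}\Psi_{fx_n})\circ f_{x_n}$. The points $fx_n$ and $x_{n+1}$ lie in $\Gamma$, at distance at most $\delta_{n+1}=e^{-\gamma L}$. So the change of charts moves $0$ by at most $e^l\delta_{n+1}$. By continuity of $Q$ on $\Gamma$, its derivative is $\mathrm{Id}+o(1)$ at points of norm $o(1)$. Since $\|\Delta_{x_n}\|\le e^l\sup\|Df\|$, we again obtain \eqref{nonlin}.

We now apply Perron's method. On the set of sequences with $\|z\|:=\sup_n|z_n|/\delta_n\le c_*$, define
\[
(\mathcal Pz)^u_n=(\Delta^u_{x_n})^{-1}\big(z^u_{n+1}-\theta_n^u(z_n)\big),\qquad(\mathcal Pz)^s_{n+1}=\Delta^s_{x_n}z^s_n+\theta^s_n(z_n).
\]
The ratios $\delta_{n+1}/\delta_n$ lie in $[e^{-\gamma},e^\gamma]$. So $\|\mathcal P0\|\le e^{l+\gamma}$, and $\mathcal P$ has Lipschitz constant at most $e^\gamma(e^{-\chi}+o(1))\le e^{-\gamma/2}$. Thus $\mathcal P$ has a unique fixed point in this set. Equivalently, there is a unique sequence with $z_{n+1}=f_n(z_n)$ and $|z_n|\le c_*\delta_n$. The point $y=\Pi(\hat y):=\Psi_{x_0}(z_0)$ satisfies
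\begin{equation}\label{shadow}
d(f^ny,x_n)\le c_*\delta_n\qquad(n\in\Z).
\end{equation}
Uniqueness gives $\Pi\circ\hat f=f\circ\Pi$. Together with compactness, it also gives the continuity of $\Pi$.

Put $\Lambda_0=\Pi(\widehat\Lambda)$. By \eqref{nonlin}, Lemma \ref{graph} applies to $S_n=D_{z_n}f_n$ and $T_n=\Delta_{x_n}$, with $\lambda^\pm=\pm\chi$ and the sum norm. Only finitely many charts are involved, so $\Lambda_0$ is a hyperbolic set.

By \eqref{shadow}, $\Lambda_0$ lies within $o(1)$ of $\supp\mu$. By \eqref{shadow} and \eqref{typical}, the empirical measure of $y$ over any complete segment is within $\eps+o(1)$ of $\mu$. Balls for $d_*$ are convex. Hence every ergodic measure on $\Lambda_0$, and then every invariant measure on $\Lambda_0$, is within $2\eps$ of $\mu$.

If $h=0$, then $\Lambda=\Lambda_0$ is a periodic orbit and (i)--(iii) are proved. Suppose $h>0$. Since $2c_*e^{-\gamma L}<\rho$, Proposition \ref{cycle}(iii) shows that $\Pi$ is injective on $\mathcal W^\Z\times\{0\}$. Thus $\Lambda_0$ is a finite union of Cantor sets, on each of which $f^{m_*}$ is conjugate to the shift on $\mathcal W^\Z$. In particular,
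\[
h_{\rm top}(f|_{\Lambda_0})=\frac1{m_*}\log\#\mathcal W\in[h-2\eps,h].
\]

The system $f|_{\Lambda_0}$ is zero-dimensional and expansive, so it is conjugate to a subshift. This subshift is sofic because it is a factor of $\hat f$. A sofic shift contains transitive subshifts of finite type with entropy arbitrarily close to its own \cite{Marcus}. Choose such a subsystem $\Lambda\subset\Lambda_0$ with entropy greater than $h-3\eps>0$.

The set $\Lambda$ is locally maximal. Indeed, an orbit that stays near $\Lambda$ follows a pseudo-orbit in $\Lambda$, which is shadowed by an orbit in $\Lambda$. The two orbits coincide by expansivity near a hyperbolic set. So $\Lambda$ is a horseshoe satisfying (i)--(iii).

\subsection{Dominated splitting for cocycles}
We prove (iv) over all of $\Lambda_0$. Let $y=\Pi(\hat y)$, and put $X_n=(X,\|\cdot\|_{x_n})$ and $S_n=A(f^ny)$. If $n+1$ is not a junction, put $T_n=A(x_n)$. If it is a junction, put
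\[
T_n=J_nA(x_n),\qquad J_n=\sum_{j=1}^{i+1}\pi_j(x_{n+1})\pi_j(fx_n).
\]
By continuity on $\Gamma$, we have $\|J_n-\mathrm{Id}\|=o(1)$ and $\|J_nu\|_{x_{n+1}}=(1+o(1))\|u\|_{fx_n}$. In particular $J_n$ is invertible and carries the splitting at $fx_n$ onto the splitting at $x_{n+1}$. So every $T_n$ preserves the splittings and satisfies \eqref{rates} with $2\eps$ in place of $\eps$.

We have $g(x_{n+1})\le g(x_n)+l+1$. Hence \eqref{shadow} and \eqref{key} give, for the operator norm from $X_n$ to $X_{n+1}$,
\[
\|S_n-T_n\|\le Ce^{g(x_{n+1})}\omega(c_*\delta_n)+o(1)=o(1).
\]
For each $j\le i$, apply Lemma \ref{graph} to the first $j$ summands of the splitting and the sum of the remaining ones. Take $\lambda^+=\lambda_j-2\eps$, $\lambda^-=\lambda_{j+1}+2\eps$ and $\sigma=\eps$. We obtain an invariant splitting $X=H_j(y)\oplus F_j(y)$ with $\dim H_j(y)=d_1+\dots+d_j$.

The finitely many norms $\|\cdot\|_{x_n}$ are equivalent to $\|\cdot\|$. So there is $C$ such that, for all $y\in\Lambda_0$ and $n\ge0$,
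\begin{equation}\label{final}
\|\A_y^nu\|\ge C^{-1}e^{(\lambda_j-3\eps)n}\|u\|\ \text{ on }H_j(y),\qquad\|\A_y^nv\|\le Ce^{(\lambda_{j+1}+3\eps)n}\|v\|\ \text{ on }F_j(y).
\end{equation}
The second inequality also holds for $j=0$ with $F_0(y)=X$, because $\|S_n\|\le e^{\lambda_1+2\eps}+o(1)$.

The characterizations in Lemma \ref{graph} show that these spaces depend only on $y$ and not on $\hat y$. They also show that $H_{j-1}\subset H_j$ and $F_j\subset F_{j-1}$. By the remark after that lemma, the associated projections are norm continuous functions of $\hat y$. Since $\Pi$ is a quotient map, they are norm continuous in $y$.

Finally put $E_j=H_j\cap F_{j-1}$. Then $H_j=H_{j-1}\oplus E_j$, where $H_0=\{0\}$. So $\dim E_j=d_j$, and $X=E_1\oplus\dots\oplus E_i\oplus F_i$ is a continuous invariant splitting. For $n\ge\eps^{-1}\log C$, the estimates \eqref{final} give (iv) with $4\eps$. This proves Theorem \ref{thmA}. \qed

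\section{Proof of Theorem \ref{thmB}}

Let $f$ be the square of Smale's horseshoe diffeomorphism of $S^2$. Its nonwandering set consists of a sink, a source and a hyperbolic set $\Omega$, on which $f$ is conjugate to the full shift on four letters $+,+',0,1$. There is $a\ge1$ such that, for $n\ge1$, two points of $\Omega$ whose codes differ somewhere in $[-n-1,n+1]$ are at distance at least $e^{-an}$. Put $\beta=8a$.

The cocycle will not distinguish $+'$ from $+$. So we construct it first over the shift $\sigma$ on $\Sigma=\{+,0,1\}^\Z$. Let $\phi(x)=1$ if $x_0=+$, and $\phi(x)=-1$ otherwise.

\subsection{A subshift with counters}
Since \eqref{B} fails, rescaling gives a Bruno sequence with $\sum\psi(3aq_k)/q_k<\infty$. We may assume $q_{k+1}\ge100q_k$. To achieve this, keep at each step the first term that is at least $100$ times the last term kept. Its predecessor in the original sequence is less than $100$ times the last term kept, so the Bruno property survives. After dropping initial terms, the strictly increasing integers
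\[
\ell_k=\lceil\psi(3aq_k)+\log_2q_{k+1}\rceil
\]
satisfy $\sum\ell_k/q_k\le1/8$.

Let $n_1=\lfloor q_1\rfloor$. Inductively, let $N_k$ be the largest integer for which $n_{k+1}:=n_k+N_k(n_k+\ell_k)$ is at most $q_{k+1}$. Then
\[
q_k/2\le n_k\le q_k,\qquad n_{k+1}\ge50n_k,\qquad1\le N_k\le2^{\ell_k},\qquad\sum_k\ell_k/n_k\le1/4 .
\]
Choose distinct words $c_{k,1},\dots,c_{k,N_k}\in\{0,1\}^{\ell_k}$. Define words $W_k$ of length $n_k$ by
\[
W_1=+^{n_1},\qquad W_{k+1}=W_k\,c_{k,1}\,W_k\,c_{k,2}\cdots W_k\,c_{k,N_k}\,W_k .
\]
By induction on $k$, we have the following bound:
\begin{equation}\label{density}
\text{at least $3/4$ of the letters of any word $W_k\,c_{k,j_1}W_k\cdots c_{k,j_r}W_k$ are $+$.}
\end{equation}
A word is \emph{legal} if it occurs in some $W_k$.

A \emph{run} of $x\in\Sigma$ is a maximal interval of integers on which $x_n\ne+$. A run is \emph{regular of level $k$} if it has length $\ell_k$ and $x$ spells a legal word on its $2n_k$-neighborhood. A run that is not regular of any level is \emph{singular}; this includes infinite runs. A \emph{gap} of $x$ is a maximal interval disjoint from all singular runs. Thus gaps and singular runs alternate and partition $\Z$.

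\begin{lemma}\label{runs}
Let $R$ be a regular run of $x$ of level $k$.
\begin{enumerate}
\item $R$ is flanked on both sides by copies of $W_k$. Every run inside these copies is regular of some level $j<k$, and at least $n_j$ positions separate it from $R$.
\item Each of the two copies is bounded on its far side by a run of length at least $\ell_k$. The run $R$ spells some $c_{k,j}$. If $j>1$, the far run on the left spells $c_{k,j-1}$. If $j=1$, that run is longer than $\ell_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $2n_k$-neighborhood of $R$ occurs in some $W_K$. The runs of $W_K$ are exactly the inserted words $c_{j,j'}$, and those of length $\ell_j$ are flanked by copies of $W_j$. The neighborhood contains $n_k>\ell_k$ letters beyond each flanking copy of $W_k$. So (ii) and the assertions on positions in (i) can be read off from the definition of $W_K$. Finally, for a run of length $\ell_j$ inside a flanking copy, the $2n_j$-neighborhood is contained in the $2n_k$-neighborhood of $R$. So this run is regular.
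\end{proof}

We say that an interval \emph{touches the origin} if its first element is $0$ or its last element is $-1$.

\begin{lemma}\label{gaps}
Let $G$ be a finite gap of $x$.
\begin{enumerate}
\item $\sum_{n\in G}\phi(\sigma^nx)\ge|G|/2$, and every run of level $k$ in $G$ has $n_k\le|G|$.
\item If $G$ touches the origin, $|G|\le n/4$, and $y$ agrees with $x$ on $[-n,n]$, then $G$ is a gap of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $G$ contains no run, there is nothing to prove. Otherwise let $k$ be the highest level of a run in $G$. By Lemma \ref{runs}, the copies of $W_k$ flanking such a run lie in $G$. The runs beyond them are either singular or again regular of level $k$. So $G$ spells a word as in \eqref{density}, and both assertions follow.

(ii) By (i), the neighborhoods that certify the regularity of the runs in $G$ lie in $[-n,n]$. So these runs are regular in $y$. It remains to show that the two runs of $y$ adjacent to $G$ are singular.

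Suppose that one of them is regular of level $k$. If $n_k>|G|$, then the other lies in a flanking copy of $W_k$. By Lemma \ref{runs}(i), it is regular of a level $j$ with $n_j\le|G|$. In either case, $G$ is adjacent to a regular run of $y$ whose level $j$ satisfies $n_j\le|G|$. The $2n_j$-neighborhood of this run lies in $[-4|G|,4|G|]\subset[-n,n]$. So it is also a regular run of $x$, which is impossible because $G$ is a gap of $x$.
\end{proof}

\subsection{The cocycle}
Give each finite gap or singular run $I$ of $x$ the weight
\[
w(I)=\exp\Big(-\beta\Big|\sum_{n\in I}\phi(\sigma^nx)\Big|\Big),
\]
and give infinite ones weight $0$. Thus $w(R)=e^{-\beta|R|}$ for a singular run, and $w(G)\le e^{-\beta|G|/2}$ for a gap.

Let $u(x)$ be the weight of the singular run touching the origin, and $v(x)$ the weight of the gap touching the origin. Each is taken to be $0$ if there is no such interval. Put $s=u-v$, $s_+=s\cdot1_{\{x_0=+\}}$ and $s_-=s-s_+$. Define
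\begin{equation}\label{defA}
A=\begin{pmatrix}e^{\beta\phi}&0\\0&e^{-\beta\phi}\end{pmatrix}\begin{pmatrix}1&-s_+\\0&1\end{pmatrix}\begin{pmatrix}1&0\\s_-&1\end{pmatrix}.
\end{equation}

\begin{lemma}\label{modulus}
If $x$ and $y$ agree on $[-n,n]$, $n\ge1$, then $|s(x)-s(y)|\le2e^{-\psi(an)}$.
\end{lemma}

\begin{proof}
Recall that $\psi(an)\le an=\beta n/8$. If either point has a gap of length at most $n/4$ touching the origin, then $v(x)=v(y)$ by Lemma \ref{gaps}(ii). Otherwise both values lie in $[0,e^{-\beta n/8}]$. In both cases $|v(x)-v(y)|\le e^{-\psi(an)}$.

A run of $x$ touches the origin if and only if a run of $y$ does. If one of these runs has length at least $n$, so has the other, and $u(x),u(y)\in[0,e^{-\beta n}]$. Otherwise they are the same interval. Then $u(x)\ne u(y)$ only if this interval is regular, of level $k$ say, for exactly one of the two points. Its $2n_k$-neighborhood then leaves $[-n,n]$, so $n<3n_k\le3q_k$. Therefore
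\[
|u(x)-u(y)|=e^{-\beta\ell_k}\le e^{-\psi(3aq_k)}\le e^{-\psi(an)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{periodic}
The top exponent of \eqref{defA} on any periodic orbit of $\Sigma$ is $0$ or $\beta$.
\end{lemma}

\begin{proof}
If $\phi$ is constant on the orbit of $x$, then $s=0$ there and the exponent is $\beta$. Otherwise $x$ has runs, all of them finite. Suppose they were all regular. Starting from a longest run and moving left by Lemma \ref{runs}(ii), we would reach $c_{k,1}$ and then a longer run. So $x$ has singular runs.

Let $G,R,G'$ be a consecutive gap, singular run and gap. Follow the vector $(1,w(G))$ from the first position of $R$. The lower triangular factor changes it to $(1,w(R))$. The diagonal factors along $R$ take this to $(w(R),1)$. At the first position of $G'$, the upper triangular factor changes it to $(w(G'),1)$. The diagonal factors along $G'$ then take it to $(1,w(G'))$.

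After a full period the vector returns to itself. So the return matrix has eigenvalue $1$ and determinant $1$, and both exponents vanish.
\end{proof}

\subsection{Proof of part (i)}
Pull $\phi,s_+,s_-$ back to $\Omega$. Since $\omega(e^{-an})=e^{-\psi(an)}$, Lemma \ref{modulus} shows that they are $\omega$-continuous there. As $\omega$ is subadditive, McShane's formula extends them to $\omega$-continuous functions on $S^2$. Multiply the extensions by a smooth function equal to $1$ on $\Omega$ and to $0$ at the sink and the source. Then \eqref{defA} defines an $\omega$-continuous map $A:S^2\to SL(2,\R)$. By Lemma \ref{periodic}, all its periodic top exponents are $0$ or $\beta$.

Let $Y\subset\Sigma$ be the subshift of sequences all of whose finite subwords are legal. Any weak$^*$ limit of the periodic measures defined by the words $W_k$ is supported on $Y$. By \eqref{density}, it gives $\phi$ integral at least $1/2$. So some ergodic measure $\nu$ on $Y$ has $\int\phi\,d\nu\ge1/2$. Also $\int\phi\,d\nu<1$, because $+^{n_1+1}$ is not legal.

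For $\nu$-almost every point all runs are finite, and finite runs of points of $Y$ are regular. So $s=0$ almost everywhere, and the top exponent of $\nu$ is $\beta\int\phi\,d\nu\in[\beta/2,\beta)$.

Lift $\nu$ to a measure $\mu$ on $\Omega$ by replacing each letter $+$, independently and with equal probabilities, by $+$ or $+'$. The measure $\mu$ is ergodic, being a factor of the product of $\nu$ with a Bernoulli measure. Its entropy is at least $\frac34\log2$. It is hyperbolic because $\Omega$ is, and $\A$ has the same exponents for $\mu$ as for $\nu$. This proves (i).

\subsection{Proof of part (ii)}
Write the product \eqref{defA} as $e^{B_1(x)}e^{B_2(x)}e^{B_3(x)}$, with $B_j$ $\omega$-continuous on $S^2$. Apply the Whitney extension theorem for the class $C^{1,\omega}$ \cite{Glaeser}, in charts and with a partition of unity. It gives $C^{1,\omega}$ maps $V_j:S^2\times\R^2\to\R^2$ such that
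\[
V_j(x,0)=0,\qquad D_vV_j(x,0)=B_j(x),\qquad V_j(x,v)=0\ \text{ for }|v|\ge1 .
\]
Identify the second sphere with $\R^2\cup\{\infty\}$, and let $\Phi_j$ be the time-one map of the vector field $(0,V_j)$. By the variational equation and Gronwall's inequality, $\Phi_j$ is a $C^{1,\omega}$ diffeomorphism of $S^2\times S^2$. Put
\[
F=\Phi_0\circ\Phi_1\circ\Phi_2\circ\Phi_3,\qquad\Phi_0(x,v)=(fx,\tau v).
\]
Choose $\tau>0$ so small that $F$ at least halves $|v|$ for all $v\in\R^2$, and that $\log\tau+\beta<-\log\sup\|Df^{-1}\|$. Then every periodic orbit lies in $\{v=0\}$ or in $\{v=\infty\}$. Moreover $D_{(x,0)}F=D_xf\oplus\tau A(x)$, and $F=\Phi_0$ near $\{v=\infty\}$.

The measure $\mu\times\delta_0$ is ergodic and hyperbolic, and it has positive entropy. By (i), its smallest exponent lies in $(\log\tau-\beta,\ \log\tau-\beta/2]$. A periodic orbit in $\{v=0\}$ has smallest exponent $\log\tau$ or $\log\tau-\beta$. A periodic orbit in $\{v=\infty\}$ has smallest exponent greater than $\log\tau$. This completes the proof of Theorem \ref{thmB}. \qed

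\end{document}
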